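\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{CMT}{Corollary to Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Turn Angles of Model Surfaces Control Busemann Functions on Complete Open Manifolds with Radial Curvature Bounded Below\footnote{Mathematics Subject Classification: 53C20, 53C21, 53C22. Keywords: Busemann function, radial curvature, turn angle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo and Tanaka proved that the Busemann functions of an open manifold are exhaustions, with all critical points in one compact set, if its radial curvature is bounded below by that of a von Mangoldt surface of total curvature greater than $\pi$. We characterize the model surfaces for which this conclusion holds, assuming nothing about their curvature, total curvature or cut loci. It holds if and only if it holds on the model itself and the curvature bound forces the manifold to have one end. Both conditions are controlled by the turn angle $T$ of the geodesics tangent to parallels, with thresholds $\pi$ and $\pi/2$. As corollaries, we treat the critical total curvature $\pi$, and prove that the curvature bound forces finite topological type if and only if $\inf T>0$.
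\end{abstract}

\section{Introduction}

A lower bound for the radial curvature restricts a manifold only along the minimal geodesics issuing from one point, where it is compared with a surface of revolution. Global consequences of such a bound are usually drawn from a Toponogov comparison theorem, and this requires control of the cut loci of the surface (see \cite[Theorem 4.12]{KT2}, \cite{HI2}). The reference surfaces have therefore mostly been taken from special classes. In this article they are arbitrary.

The problem we consider goes back to Shiohama \cite{S}. The \emph{Busemann function} of a ray $\gamma$ is $F_\gamma(x)=\lim_{t\to\infty}\{t-d(x,\gamma(t))\}$, and it is an \emph{exhaustion} if its sublevel sets are compact. Shiohama proved that on a complete plane every $F_\gamma$ is an exhaustion if the total curvature is greater than $\pi$, and that none is if it is less than $\pi$.

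To state the higher-dimensional version, let $(\wt M,\tilde p)$ be a \emph{model surface}, that is, a plane with a smooth complete metric
\[
dt^2+f(t)^2d\theta^2,\qquad f>0\ \text{on }(0,\infty),\quad f(0)=0,\quad f'(0)=1,
\]
in polar coordinates around $\tilde p$. Its curvature is $G=-f''/f$. It is \emph{von Mangoldt} if $G$ is non-increasing. Its total curvature, when it exists, is $c(\wt M)=2\pi(1-\lim_{t\to\infty}f'(t))$. Let $(M,p)$ be a smooth, connected, complete, non-compact Riemannian manifold of dimension $n\ge2$ with a base point. We call $M$ \emph{not less curved than} $\wt M$ if, along each unit speed minimal geodesic $\alpha$ from $p$, all planes containing $\alpha'(t)$ have sectional curvature at least $G(t)$.

A ray from $x$ is \emph{asymptotic} to $\gamma$ if it is a limit of minimal geodesics from points $x_j\to x$ to points $\gamma(t_j)$, $t_j\to\infty$. The point $x$ is \emph{critical} for $F_\gamma$ if each non-zero vector at $x$ makes an angle at most $\pi/2$ with some such ray. We are concerned with two properties of $M$.
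\begin{enumerate}[{\rm (B--1)}]
\item Every Busemann function on $M$ is an exhaustion.
\item One compact set contains the critical points of all Busemann functions on $M$.
\end{enumerate}

\begin{theorem}[Kondo and Tanaka {\cite[Main Theorem]{KT1}}]\label{KT}
If $\wt M$ is von Mangoldt and $c(\wt M)>\pi$, then every $M$ not less curved than $\wt M$ satisfies {\rm (B--1)} and {\rm (B--2)}.
\end{theorem}

In \cite{KT3} the same authors proved (B--1) whenever $c(\wt M)>\pi$ and the sector $\wt V(\pi)=\{0<\theta<\pi\}$ contains no pair of cut points. They obtained a weaker conclusion for narrower sectors $\wt V(\delta)$, and left open whether the hypothesis on cut points can be removed. We shall see that it cannot simply be dropped, and we determine what has to replace it.

Call $\nu\ge0$ \emph{admissible at} $t>0$ if $\nu\le f$ on $[t,\infty)$. Put
\[
\Theta(t,\nu):=\int_t^\infty\frac{\nu\,d\tau}{f(\tau)\sqrt{f(\tau)^2-\nu^2}}
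\]
for such $\nu$, and $\Theta(t,\nu):=\infty$ otherwise. When finite, this is the total change of $\theta$ along the geodesic with Clairaut constant $\nu$ that leaves the parallel of radius $t$ outwards. Define
\[
T(t):=\Theta(t,f(t)),\qquad N(t,\theta):=\max\{\nu\mid\Theta(t,\nu)\le\theta\},\qquad
\psi(t,\theta):=\arcsin\frac{N(t,\theta)}{f(t)}.
\]
Thus $T(t)\in(0,\infty]$ is the \emph{turn angle} of the geodesic tangent to the parallel of radius $t$. We write $T_\infty:=\liminf_{t\to\infty}T(t)$. Comparison of $f$ with linear functions shows, for $a>0$, that
\begin{equation}\label{slope}
f'\le a\text{ on }[t,\infty)\ \Rightarrow\ T(t)\ge\frac{\pi}{2a},\qquad
f'\ge a\text{ on }[t,\infty)\ \Rightarrow\ T(t)\le\frac{\pi}{2a},
\end{equation}
with equality only if $f'\equiv a$ there. In particular, if $c(\wt M)$ exists, then
\begin{equation}\label{total}
\lim_{t\to\infty}T(t)=\frac{\pi^2}{2\pi-c(\wt M)}\in[0,\infty].
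\end{equation}

\begin{MT}
Let $\wt M$ be an arbitrary model surface, and let $M$ range over the manifolds not less curved than $\wt M$.
\begin{enumerate}[{\rm (MT--1)}]
\item Every $M$ satisfies {\rm (B--1)} and {\rm (B--2)} if and only if $\wt M$ satisfies them and every $M$ has exactly one end.
\item $\wt M$ satisfies {\rm (B--1)} and {\rm (B--2)} if and only if
\begin{equation}\label{crit}
T(t)>\pi\ \text{ for all large }t\qquad\text{and}\qquad\int_1^\infty\cos\psi(t,\pi)\,dt=\infty.
\end{equation}
This is the case if $T_\infty>\pi$.
\item If $T>\pi/2$ everywhere, then every $M$ has exactly one end. If $T<\pi/2$ somewhere, then some $M$ has more than one end.
\item Assume that $T\ge\pi/2$ everywhere and $T_\infty\ge\pi$. If $M$ has one end and $p$ is not a pole, then $M$ satisfies {\rm (B--1)} and {\rm (B--2)}. Moreover, there are $a,C>0$ such that $F_\gamma(x)-F_\gamma(p)\ge a\,d(p,x)-C$ for all rays $\gamma$ and all $x\in M$.
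\end{enumerate}
\end{MT}

\begin{CMT}
In the same setting, the following hold.
\begin{enumerate}[{\rm (C--1)}]
\item Assume that $c(\wt M)$ exists and $T>\pi/2$ everywhere. If $c(\wt M)>\pi$, then every $M$ satisfies {\rm (B--1)} and {\rm (B--2)}. If $c(\wt M)=\pi$, then so does every $M$ whose base point is not a pole.
\item If $c(\wt M)$ exists, then every $M$ satisfies {\rm (B--1)} if and only if $\wt M$ satisfies {\rm (B--1)} and every $M$ has exactly one end.
\item Every $M$ has finite topological type if and only if $\inf T>0$.
\item Let $\delta<\min\{\pi,\,2\inf T,\,T_\infty\}$. Let $\gamma_1,\dots,\gamma_k$ be rays such that each ray from $p$ makes an angle at most $\delta$ with a ray from $p$ asymptotic to some $\gamma_i$. Then $\max_iF_{\gamma_i}$ is an exhaustion.
\end{enumerate}
\end{CMT}

\begin{example}\label{ex}
(1) If $f'\le1$ and $c(\wt M)>0$, then $T>\pi/2$ by (\ref{slope}). So (C--1) covers all models with $c(\wt M)\ge\pi$ that are non-negatively curved or are surfaces of revolution in $\R^3$, whatever their cut loci.

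(2) Fix $f$ on $[0,1]$, and let $f'=2$ on $[1,L]$, $f'\ge1/4$ everywhere, and $f'=1/4$ on $[L+1,\infty)$. Then $c(\wt M)=3\pi/2$, but $T(1)\le\pi/4+4\arcsin(f(1)/f(L))<\pi/2$ for large $L$. By (MT--3), some $M$ has more than one end, and then no Busemann function on $M$ is bounded below. Hence $c(\wt M)>\pi$ alone does not imply (B--1).

(3) Both answers occur when $c(\wt M)=\pi$. Condition (\ref{crit}) holds if $f(t)=t/2-\log t$ for large $t$, and fails if $f(t)=t/2+1/t$ for large $t$ (see Remark \ref{border}).
\end{example}

\begin{remark}
Suppose that $c(\wt M)>0$ and that $\wt V(\delta)$, $\delta\le\pi$, contains no pair of cut points. Then $T>\delta/2$ everywhere. Otherwise a complete geodesic tangent to a parallel would fit in the sector and be a straight line, contrary to Cohn-Vossen's theorem \cite[Satz 5]{CV}. By \cite{T}, this applies with $\delta=\pi$ to von Mangoldt surfaces. Since $T$ is lower semicontinuous and $\liminf_{t\downarrow0}T(t)\ge\pi/2$ (Lemma \ref{model}), (C--1) and (C--4) contain Theorem \ref{KT} and the main theorem of \cite{KT3}. The proof in \cite[Section 4]{KT1} that the isometry group of $M$ is compact uses only (B--1) and (B--2), so it applies here too.

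Finite topological type was known when $c(\wt M)$ is finite and either some sector has no pair of cut points \cite{KT2} or $c(\wt M)<2\pi$ \cite{TK}. Choi \cite{Ch} weakened the total curvature hypothesis of \cite{KT2}. By (\ref{slope}), (C--3) applies whenever $f'$ is bounded above, and so to every finite total curvature, including $2\pi$. Earlier criteria for one end, under hypotheses on the model or its cut loci, are in \cite{KO} and \cite{HI2}.
\end{remark}

\begin{remark}
Turn angles were used by Belegradek, Choi and Innami \cite{BCI} to locate the critical points of $d(p,\cdot)$ when the model is von Mangoldt. Our proofs use no triangle comparison theorem. They rest on the Hessian comparison for $d(p,\cdot)$, which Hebda and Ikeda \cite{HI1} took as a substitute for the curvature bound, and on the gradient curves of Perelman and Petrunin (see \cite{P}). The quantity $A$ in Lemma \ref{segments} is a variant of the angle of Alexandrov's development of a curve. The main idea is that angles at $p$ smaller than $\pi/2$ can be compared directly. A larger angle is bisected by a gradient curve, and the two halves are added far from $p$.
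\end{remark}

\begin{remark}
Two points are left open. First, (MT--3) does not decide the case $\min T=\pi/2$. In that case a two-ended surface of class $C^2$ always exists (Remark \ref{C2}), but we do not determine when a smooth one does. The equivalence (MT--1) includes this case. Second, we do not know whether (C--2) remains true for models without total curvature. Note also that the examples with several ends constructed below are surfaces.
\end{remark}

From now on, geodesics have unit speed, and a \emph{segment} is a minimal geodesic.

\section{Turn Angles on Model Surfaces}

Call $\wt M$ \emph{degenerate} if $\liminf_{t\to\infty}f(t)=0$ or $\int_1^\infty f^{-2}dt=\infty$. Then $T\equiv\infty$ and $\psi\equiv0$, and this case will be settled in Lemma \ref{degenerate}. In this section $\wt M$ is non-degenerate. Our purpose is to construct the function with which Busemann functions will be compared.

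For $\nu$ admissible at $t$, put
\[
k_\nu:=\sqrt{1-\nu^2/f^2},\qquad W(t,\nu):=\int_t^\infty(1-k_\nu)\,d\tau=\int_0^\nu\Theta(t,\nu')\,d\nu'<\infty.
\]
The function $\Theta(t,\cdot)$ is continuous from the left on the admissible interval, strictly increasing where finite, and tends to $0$ at $0$. Hence $N(t,\theta)>0$ for $\theta>0$, and
\begin{equation}\label{defe}
e(t,\theta):=\max_{\nu\text{ admissible}}\{\nu\theta-W(t,\nu)\}
\end{equation}
is attained at $\nu=N(t,\theta)$. So $e(t,\theta)=\int_0^\theta N(t,\theta')\,d\theta'\le\theta f(t)$, and $e(t,\cdot)$ is a convex increasing bijection of $[0,\infty)$. We set $e(0,\theta):=0$.

\begin{lemma}\label{model}
\begin{enumerate}[{\rm (1)}]
\item The set $D:=\{(t,\theta)\mid t>0,\ 0\le\theta<T(t)\}$ is open in $(0,\infty)\times[0,\infty)$. On $D$, the function $N$ is continuous, $\psi<\pi/2$, and $e$ is $C^1$ with
\[
\partial_te=1-\cos\psi,\qquad\partial_\theta e=N.
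\]
\item If $\theta\le T$ on $(a,b]$ and, when $a>0$, also at $a$, then $0\le e(b,\theta)-e(a,\theta)\le b-a$.
\item $\liminf_{t\downarrow0}T(t)\ge\pi/2$, and $\lim_{t\downarrow0}e(t,\theta)/t=1-\cos\theta$ for $\theta<\pi/2$.
\item If $\vartheta<T_\infty$, then there are $a,C>0$ with $t-e(t,\vartheta)\ge at-C$ for large $t$.
\item If $\nu>N(t,\theta)$ is admissible at $t$, then $\int_t^\infty(k_\nu^{-1}-1)\,d\tau>e(t,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(t,\theta)\in D$. Then $N:=N(t,\theta)<f(t)$. If $\nu<f(t)$ and $t'$ is near $t$, then $\nu$ is admissible at $t'$ exactly when it is so at $t$, and $\Theta(\cdot,\nu)$ is continuous at $t$ with values in $[0,\infty]$. For $\nu_1<N<\nu_2<f(t)$, the inequalities $\Theta(t,\nu_1)<\theta<\Theta(t,\nu_2)$ therefore persist near $(t,\theta)$; if $\theta=0$, only $\nu_2$ is needed. So $D$ is open and $N$ is continuous. By (\ref{defe}), the difference $e(t',\theta')-e(t,\theta)$ lies between the values of
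\[
\nu(\theta'-\theta)+\int_t^{t'}(1-k_\nu)\,d\tau
\]
at $\nu=N$ and at $\nu=N(t',\theta')$. This gives the derivatives.

(2) Apply (1) to $\theta'<\theta$, and let $\theta'\uparrow\theta$.

(3) Since $f'(0)=1$, the substitution $\rho=f(\tau)$ near $0$ shows that $\Theta(t,f(t)\sin\phi)\to\phi$ as $t\downarrow0$, for each $\phi<\pi/2$. This proves the first claim. It also gives $N(t,\theta)/t\to\sin\theta$, which we integrate in $\theta$.

(4) Take $\vartheta'\in(\vartheta,T_\infty)$. By convexity and (2), $e(t,\vartheta)\le(\vartheta/\vartheta')e(t,\vartheta')\le(\vartheta/\vartheta')(t+C)$ for large $t$.

(5) The integral equals $\nu\Theta(t,\nu)-W(t,\nu)$, and we may assume that it is finite. With $N=N(t,\theta)$, we have $W(t,\nu)-W(t,N)<(\nu-N)\Theta(t,\nu)$ and $\Theta(t,\nu)>\theta$. So the integral exceeds $N\theta-W(t,N)$.
\end{proof}

\begin{remark}\label{border}
Suppose that $f'<1/2$ for large $t$ and $f'\to1/2$. Then $T>\pi$ for large $t$, and $C_t:=t-2f(t)$ eventually increases to some $C_\infty\le\infty$. By (\ref{defe}), $e$ increases with $f$, and $e(t,\pi)=t-C$ for the function $(t-C)/2$. Hence $C_t\le t-e(t,\pi)\le C_\infty$. By Lemma \ref{model} (1), condition (\ref{crit}) holds if and only if $t-2f(t)\to\infty$.
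\end{remark}

\section{Comparison Angles of Busemann Functions}

In this section $(M,p)$ is not less curved than $\wt M$, and $r:=d(p,\cdot)$. For $x\ne p$, let $U_x$ be the set of terminal velocities of the segments from $p$ to $x$. The directional derivative of $r$ at $x$ is $dr(v)=\min_{\eta\in U_x}\langle\eta,v\rangle$. Let $\nabla r$ be the shortest vector in the convex hull of $U_x$, so that $dr(\nabla r)=|\nabla r|^2$. We use two standard facts.

First, the Hessian comparison theorem gives $\operatorname{Hess}\int_0^rf\le f'(r)\langle\cdot,\cdot\rangle$ in the sense of upper barriers. Its proof by the second variation formula uses only the curvature along a segment from $p$. So, if $\sigma$ is a geodesic avoiding $p$ and $u=r\circ\sigma$, then $u$ is locally semiconcave, and its right derivative $u'_+$ satisfies
\begin{equation}\label{hess}
d\bigl(f(u)u'_+\bigr)\le f'(u)\,ds
\end{equation}
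as measures. Second, each $x\neq p$ is the initial point of a \emph{gradient curve} of the semiconcave function $r$. This is a $1$-Lipschitz curve $\beta:[0,\infty)\to M$ whose right derivative is $\nabla r$ at every parameter (\cite[Section 2.1]{P}).

For a $1$-Lipschitz function $h$, call a ray $\sigma$ an \emph{$h$-ray} if $h(\sigma(s))=h(\sigma(0))+s$ for all $s$. Let $\cH$ be the set of $1$-Lipschitz functions $h$ with $h(p)=0$ such that an $h$-ray issues from every point. This set is compact under locally uniform convergence. It contains each $h=F_\gamma-F_\gamma(p)$, whose $h$-rays are exactly the rays asymptotic to $\gamma$. If $y_j$ is a divergent sequence, then a subsequence of $r(y_j)-d(y_j,\cdot)$ converges to some $h'\in\cH$. When the whole sequence converges we write $y_j\to h'$. In that case, limits of segments from a fixed point to $y_j$ are $h'$-rays.

Put $E_h:=r-h\ge0$. For an $h$-ray $\sigma$ from $x$ and $u=r\circ\sigma$, we have
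\begin{equation}\label{excess}
\int_0^s(1-u')\,ds=E_h(x)-E_h(\sigma(s))\le E_h(x).
\end{equation}

The first lemma is a one-sided form of Clairaut's relation.

\begin{lemma}\label{clairaut}
Let $\sigma$ be a ray such that $u=r\circ\sigma$ satisfies $u\ge u(0)=m>0$. Then $\nu:=f(m)\sqrt{1-u'_+(0)^2}$ is admissible at $m$, and
\[
\int_0^\infty(1-u')\,ds\ge\int_m^\infty(k_\nu^{-1}-1)\,dt.
\]
\end{lemma}

\begin{proof}
Put
\[
\omega:=f(u)u'_+,\qquad q:=\max\{\omega,0\}^2-f(u)^2,\qquad\mu(s):=\min\Bigl\{\nu,\min_{[0,s]}f(u)\Bigr\}.
\]
The function $\omega$ is right continuous and jumps only downwards. On an interval where $\omega>0$, (\ref{hess}) gives $d(\omega^2)\le2\omega f'(u)\,ds=d(f(u)^2)$, so $q$ is non-increasing there.

We claim that $q\le-\mu^2$. This is clear at $s=0$ and wherever $\omega\le0$. If $s>0$ and $\omega(s)>0$, let $(s_0,s]$ be the longest interval on which $\omega>0$. Then $s_0=0$ or $\omega(s_0)=0$, so $q(s)\le q(s_0)\le-\mu(s_0)^2\le-\mu(s)^2$.

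The function $\mu$ is locally Lipschitz and non-increasing. At almost every $s$ with $\mu'(s)<0$, we have $f(u(s))=\mu(s)$, and $u$ leaves the interval $u([0,s])$ with non-zero speed. As $u\ge u(0)$, this forces $u'(s)>0$, contrary to the claim. So $\mu\equiv\nu$. Since $u\to\infty$, the number $\nu$ is admissible, and $u'\le k_\nu(u)$ almost everywhere. Hence $1-u'\ge(k_\nu(u)^{-1}-1)u'$ where $u'>0$. Integration finishes the proof.
\end{proof}

At an interior minimum of $u$ with positive value $m$, semiconcavity gives $u'=0$. From that point on, Lemma \ref{clairaut} applies with $\nu=f(m)$.

\begin{lemma}\label{degenerate}
If $\wt M$ is degenerate, then $p$ is a pole and $\cH=\{r\}$.
\end{lemma}

\begin{proof}
Let $h\in\cH$, and let $\gamma$ be an $h$-ray from $p$. For $\nu>0$, either $\nu$ is not admissible or $\int^\infty(k_\nu^{-1}-1)\ge\int^\infty\nu^2/(2f^2)=\infty$. By (\ref{excess}) and Lemma \ref{clairaut}, an $h$-ray from $x\ne p$ therefore either passes through $p$ or has $u'_+(0)=1$. In the first case $h(x)=-r(x)$, so each segment from $x$ to $p$ continues along $\gamma$ without a corner.

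Thus, if $\alpha$ is a segment from $p$ with $\alpha'(0)\ne-\gamma'(0)$, the $h$-ray from $\alpha(t)$ prolongs $\alpha$ for every $t>0$. So $\alpha$ extends to a ray on which $h=r$. The lemma follows by continuity.
\end{proof}

The Main Theorem and its Corollary are immediate in this case. \emph{Hereafter $\wt M$ is non-degenerate.} For $h\in\cH$ and $x\ne p$, define the \emph{comparison angle} $\theta_h(x)\ge0$ by
\[
E_h(x)=e(r(x),\theta_h(x)).
\]
Call $x$ \emph{good} for $h$ if $\theta_h(x)<T(r(x))$ and $r\ge r(x)$ along every $h$-ray from $x$.

\begin{lemma}\label{good}
Let $h\in\cH$, $b=r(x)>0$ and $\theta=\theta_h(x)$.
\begin{enumerate}[{\rm (1)}]
\item If $x$ is good, then $\langle\xi,\eta\rangle\ge\cos\psi(b,\theta)>0$ for the initial vector $\xi$ of each $h$-ray from $x$ and each $\eta\in U_x$. In particular, $x$ is critical neither for $h$ nor for $r$.
\item If $\theta<T(b)$ and $\theta\le T$ on $(0,b]$, then $x$ is good.
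\item If $\theta\le\vartheta$, $\vartheta<T$ on $[R,\infty)$, and $b>R+e(R,\vartheta)$, then $x$ is good.
\item The good points form an open set, on which $\theta_h$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be an $h$-ray from $x$, $u=r\circ\sigma$ and $m=\min u$.

(1) By (\ref{excess}), Lemma \ref{clairaut} and Lemma \ref{model} (5), we have $f(b)\sqrt{1-u'_+(0)^2}\le N(b,\theta)$. As $u'_+(0)\ge0$, this says that $dr(\xi)\ge\cos\psi(b,\theta)$.

For the other assertions we first prove:
\begin{equation}\label{nodip}
\text{if }\theta\le T\text{ on }[m,b]\setminus\{0\},\text{ then }m=b.
\end{equation}
Suppose that $m<b$. The part of $\sigma$ before the minimum contributes at least $2(b-m)$ to the integral in (\ref{excess}). If $m>0$, then $f(m)>N(m,\theta')$ for all $\theta'<\theta$. By Lemma \ref{clairaut} and Lemma \ref{model} (5), the rest of $\sigma$ then contributes at least $e(m,\theta)$. So $e(b,\theta)\ge2(b-m)+e(m,\theta)$, also when $m=0$. This contradicts Lemma \ref{model} (2).

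Assertion (2) follows from (\ref{nodip}). In case (3),
\[
2(b-m)\le e(b,\vartheta)\le e(R,\vartheta)+b-R<2(b-R),
\]
so $m>R$ and (\ref{nodip}) applies again.

(4) By Lemma \ref{model} (1), $\theta_h$ is continuous and less than $T\circ r$ near a good point $x$. Let $\sigma_j$ be $h$-rays from points $x_j\to x$, and let $m_j=\min r\circ\sigma_j$. By (\ref{excess}), these minima are attained in bounded time. Limits of the $\sigma_j$ are $h$-rays from $x$, so $m_j\to b$. Since $D$ is open, (\ref{nodip}) gives $m_j=r(x_j)$ for large $j$.
\end{proof}

Write $D^+\theta_h(v)$ for the upper right derivative of $\theta_h$ along a curve with initial velocity $v$.

\begin{lemma}\label{dini}
Let $x$ be good for $h$ with $\theta_h(x)>0$, and evaluate $N$ and $\psi$ at $(r(x),\theta_h(x))$. Then, for all $v\in T_xM$,
\begin{align}
D^+\theta_h(v)&\le\frac{\sqrt{|v|^2-\max\{dr(v),0\}^2}}{f(r(x))},\label{d1}\\
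D^+\theta_h(\nabla r)&\le-\frac{\cos\psi}{N}\bigl(1-|\nabla r|^2\bigr).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma$ be an $h$-ray from $x$ and $\xi=\sigma'(0)$. For small $s>0$, the function $h(\sigma(s))-d(\sigma(s),\cdot)$ is smooth near $x$, supports $h$ from below at $x$, and has gradient $\xi$ there. Differentiating $r-h=e(r,\theta_h)$, we get
\[
N\,D^+\theta_h(v)\le\cos\psi\;dr(v)-\langle\xi,v\rangle.
\]
Choose $\eta\in U_x$ with $dr(v)=\langle\eta,v\rangle$. The right side is $\langle\zeta,v\rangle$ with $\zeta=\cos\psi\,\eta-\xi$. Lemma \ref{good} (1) gives $\langle\zeta,\eta\rangle\le0$ and $|\zeta|\le\sin\psi=N/f(r(x))$, which proves (\ref{d1}). It also gives $\langle\xi,\nabla r\rangle\ge\cos\psi$, which proves (\ref{d2}).
\end{proof}

We shall integrate these inequalities along curves. A continuous non-negative function increases by at most $\int g$ if its upper right derivative is at most $g$ wherever the function is positive; here $g\ge0$ is bounded and right continuous. Goodness is an open condition, and a bound $\theta_h\le\theta$ passes to limit points wherever $e(\cdot,\theta)$ is continuous. So the integration can be continued for as long as the resulting bound guarantees goodness through Lemma \ref{good} (2) or (3).

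Put $\theta_0:=\min\{\inf T,\pi/2\}$. Every point with $\theta_h<\theta_0$ is good.

\begin{lemma}\label{mono}
Let $h\in\cH$.
\begin{enumerate}[{\rm (1)}]
\item If a segment $\alpha$ from $p$ makes an angle $\phi<\theta_0$ with an $h$-ray from $p$, then $\theta_h\le\phi$ along $\alpha$.
\item If $\theta_h(x)<\theta_0$, then the gradient curve $\beta$ from $x$ diverges, and $\theta_h$ is non-increasing along it.
\item If $x$ is a cut point of $p$, is good for $h$, and $\theta_h(x)>0$, then $\theta_h(\beta(s))<\theta_h(x)$ for all small $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The support function of $h$ at $p$ gives $E_h(\alpha(t))\le t(1-\cos\phi)+o(t)$. By Lemma \ref{model} (3), $\limsup_{t\downarrow0}\theta_h(\alpha(t))\le\phi$. Now integrate (\ref{d1}), whose right side vanishes for $v=\alpha'$.

(2) Monotonicity follows from (\ref{d2}). By Lemma \ref{good} (1),
\[
(r\circ\beta)'_+=|\nabla r|^2\ge\cos^2\psi(r\circ\beta,\theta_h(x)).
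\]
The right side has a positive lower bound while $r\circ\beta$ stays bounded. So $r\circ\beta\to\infty$.

(3) Otherwise $\theta_h\circ\beta$ is constant on some interval $[0,s]$. Then $|\nabla r|=1$ on $[0,s)$ by (\ref{d2}), so $r(\beta(s))=r(x)+s$. This is impossible at a cut point.
\end{proof}

For a geodesic $\sigma:[0,\ell]\to M\setminus\{p\}$ and $u=r\circ\sigma$, put
\[
A(\sigma):=\int_0^\ell\frac{\sqrt{1-\max\{u',0\}^2}}{f(u)}\,ds.
\]

\begin{lemma}\label{segments}
Let $y_j\to h'$, let $x$ be good for $h'$, and let $\sigma_j$ be segments from $x$ to $y_j$. Then $\min r\circ\sigma_j\to r(x)$ and $\limsup_jA(\sigma_j)\le\theta_{h'}(x)$.
\end{lemma}

\begin{proof}
Put $b=r(x)$ and $u_j=r\circ\sigma_j$. Then
\[
X_j:=\int(1-u_j')\,ds=d(x,y_j)-r(y_j)+b\longrightarrow E_{h'}(x).
\]
Since $u_j(s)\ge b+s-X_j$, the minimum of $u_j$ is attained in bounded time. Limits of the $\sigma_j$ are $h'$-rays from $x$, so $\min u_j\to b$.

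Let $\theta_{h'}(x)<\theta<T(b)$ and $\nu=N(b,\theta)\in(0,f(b))$. For large $j$, we have $f(u_j)\ge\nu$ and $X_j<e(b,\theta)$. The Cauchy--Schwarz inequality gives
\[
\frac{\nu}{f(u_j)}\sqrt{1-\max\{u_j',0\}^2}+k_\nu(u_j)\,u_j'\le1.
\]
Integrating, we obtain $\nu A(\sigma_j)\le X_j+W(b,\nu)<e(b,\theta)+W(b,\nu)=\nu\theta$.
\end{proof}

The next proposition adds two comparison angles.

\begin{proposition}\label{add}
Let $h_j\to h$ in $\cH$ and $y_j\to h'$. Suppose that some $x\ne p$ satisfies
\[
\theta_h(x)<\theta_0,\qquad\theta_{h'}(x)<\theta_0,\qquad\theta_h(x)+\theta_{h'}(x)<\vartheta<T_\infty.
\]
Then $\theta_{h_j}(y_j)<\vartheta$ for all large $j$.
\end{proposition}

\begin{proof}
Choose $R$ with $T>\vartheta$ on $[R,\infty)$, and put $R':=R+e(R,\vartheta)$. By Lemma \ref{mono} (2), we may move $x$ along its gradient curve until $r(x)>R'$. Let $\sigma_j$ be a segment from $x$ to $y_j$. We have $\theta_{h_j}(x)\to\theta_h(x)$. By Lemma \ref{segments}, for large $j$ the segment $\sigma_j$ lies in $\{r>R'\}$ and $\theta_{h_j}(x)+A(\sigma_j)<\vartheta$. By Lemma \ref{good} (3), we may integrate (\ref{d1}) along the whole of $\sigma_j$. This gives $\theta_{h_j}(y_j)\le\theta_{h_j}(x)+A(\sigma_j)$.
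\end{proof}

It remains to find such a point $x$. When $\theta_0=\pi/2$, this can fail only in rigid situations.

\begin{proposition}\label{rigid}
Assume that $T\ge\pi/2$ everywhere. Let $h,h'\in\cH$ be such that $K:=\{\theta_h<\pi/2\}$ and $K':=\{\theta_{h'}<\pi/2\}$ are disjoint.
\begin{enumerate}[{\rm (1)}]
\item If $T>\pi/2$ everywhere, then $p$ is a pole.
\item If $T(t)>\pi/2$ for all large $t$, then $p$ is a pole or $M$ has more than one end.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $K$ and $K'$ are open. Let $v$ and $v'$ be the initial vectors of an $h$-ray and an $h'$-ray from $p$. If $\angle(v,v')<\pi$, a short segment bisecting this angle would meet $K\cap K'$ by Lemma \ref{mono} (1). So $v'=-v$. By the same lemma, a segment from $p$ with initial vector $w$ runs in $K$ if $\langle w,v\rangle>0$, and in $K'$ if $\langle w,v\rangle<0$.

Let $m(w)\in(0,\infty]$ be the distance to the cut point in the unit direction $w$. It is continuous in $w$. Put
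\[
Z:=\{\exp_p(tw)\mid w\perp v,\ |w|=1,\ 0\le t\le m(w)\}.
\]
Each point of $Z$ lies in the closures of both $K$ and $K'$, and hence in neither set. So $M$ is the disjoint union of $K$, $K'$ and $Z$, and $\theta_h=\theta_{h'}=\pi/2$ on $Z\setminus\{p\}$.

\emph{Step 1. If $w\perp v$ and $m(w)<\infty$, then $T(m(w))=\pi/2$.} Otherwise the cut point $\exp_p(m(w)w)$ is good for both $h$ and $h'$, by Lemma \ref{good} (2). By Lemma \ref{mono} (3), its gradient curve enters $K\cap K'$, a contradiction.

\emph{Step 2. If $m(w)=\infty$ for all $w\perp v$, then $p$ is a pole.} Suppose that a direction $\cos\phi\,v+\sin\phi\,w$, with $w\perp v$ and $0<\phi<\pi/2$, has a cut point. Let $h_0$ be the Busemann function of the ray $\exp_p(tw)$. At the cut point, $\theta_h\le\phi$ and $\theta_{h_0}\le\pi/2-\phi$. By Lemma \ref{mono} (2) and (3), there is a point on its gradient curve with $\theta_h<\phi$ and $\theta_{h_0}\le\pi/2-\phi$. Apply Proposition \ref{add} with $h_j=h$, $y_j=\exp_p(jw)$ and some $\vartheta<\pi/2$. It gives $y_j\in K$ for large $j$, although $y_j\in Z$. The directions on the side of $-v$ are treated in the same way with $h'$.

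Steps 1 and 2 prove (1). In case (2), the finite values of $m$ on the unit sphere of $v^\perp$ are bounded by Step 1. So the set where $m$ is finite is open and closed in this sphere. If it is empty, Step 2 applies. If it is the whole sphere, then $Z$ is compact and separates the rays in the directions $\pm v$, so $M$ has more than one end.

There remains the possibility that $n=2$ and $m(w)<\infty=m(-w)$. Then $Z$ is an embedded half-line ending at $x=\exp_p(m(w)w)$. The complement of $Z$ in a small disc around $x$ is connected, yet it meets both $K$ and $K'$. This is impossible.
\end{proof}

\section{Surfaces with Several Ends}

Our purpose in this section is to show that small turn angles really do allow additional ends. We cut the model along geodesics and glue the edges together.

\begin{proposition}\label{ends}
Let $m_1,m_2,\dots$ be a finite or a divergent sequence of positive numbers with $\sum_kT(m_k)<\pi/2$. Then there is a smooth surface not less curved than $\wt M$ which has more ends than the sequence has terms in the first case, and infinitely many ends in the second.
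\end{proposition}

\begin{proof}
\emph{Step 1. Making room in the curvature bound.} Since $T(m_k)<\infty$, we have $f'(m_k)>0$ and $f>f(m_k)$ on $(m_k,\infty)$. Decreasing $m_k$ slightly increases $T(m_k)$ by arbitrarily little, if at all. So we may assume that $\inf_{[t,\infty)}f>f(m_k)$ for every $t>m_k$. Choose closed intervals $I_k\subset(0,\pi)$ of length greater than $2T(m_k)$, and smooth functions $\zeta_k:(0,\pi)\to[0,1]$ with disjoint compact supports and $\zeta_k=1$ on $I_k$.

Let $\chi_k$ be a bounded smooth function which vanishes on $[0,m_k/2]$ and has $\chi_k'>0$ on $(m_k/2,\infty)$. For small $\ve_k>0$ and $\theta\in[-\pi,\pi]$, put
\[
\hat f(t,\theta):=f(t)\Bigl(1-\sum_k\ve_k\,\zeta_k(|\theta|)\int_0^t\frac{\chi_k}{f^2}\,d\tau\Bigr)>0.
\]
The sum is locally finite. The smooth metric $g=dt^2+\hat f^2d\theta^2$ has curvature
\begin{equation}\label{room}
-\frac{\hat f_{tt}}{\hat f}=G(t)+\sum_k\frac{\ve_k\zeta_k\chi_k'}{f\hat f}\ge G(t),
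\end{equation}
with strict inequality where $|\theta|\in I_k$ and $t>m_k/2$. Over $I_k$ the function $\hat f$ does not depend on $\theta$. By dominated convergence, its turn angle at $m_k$ tends to $T(m_k)$ as $\ve_k\to0$. Let $\theta_k$ be the midpoint of $I_k$. For small $\ve_k$, the geodesic tangent to the parallel $t=m_k$ at $\theta_k$ is therefore a graph $t=t_k(\theta)\ge m_k$ over an open subinterval of $I_k$, and $t_k\to\infty$ at both ends.

\emph{Step 2. Gluing.} Remove the regions $\{t>t_k(|\theta|)\}$, and glue the boundary geodesics in pairs by $\theta\mapsto-\theta$. Call the resulting surface $M$, with the origin as $p$. In Fermi coordinates along a seam, $g=dy^2+J(s,|y|)^2ds^2$, where $J$ is smooth and $J_y(s,0)=0$. So $g$ is of class $C^2$, and it is smooth off the seams. The function $t$ is proper and $1$-Lipschitz, and each point is joined to $p$ by a meridian. Hence $g$ is complete and $r=t$.

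The function $|\theta|$ is continuous on $M\setminus\{p\}$ and omits the value $\theta_k$ on $\{r>m_k\}$. The meridians through the endpoints of the $I_k$ are rays. So $M$ has the stated number of ends.

\emph{Step 3. Smoothing.} Let $U$ be the union over $k$ of the sets
\[
\{t_k(|\theta|)-\min\{1,m_k/3\}<t\le t_k(|\theta|)\}.
\]
It is an open neighborhood of the seams, and (\ref{room}) is strict on $\overline U$. There are smooth metrics $g'\ge g$ which equal $g$ outside $U$ and are arbitrarily close to $g$ in the fine $C^2$ topology. To get one, take a small smooth function $\varphi\ge0$ that is positive exactly on $U$, and smooth $(1+\varphi)g$ in a closed neighborhood of the seams contained in $U$.

Such a metric is complete, and its distance function $r'$ from $p$ satisfies $r'\ge r$. The meridian from $p$ to a point $x$ avoids $U$ if $x\notin U$. Otherwise it meets $U$ only within distance $1$ of $x$. Hence $r'=r$ outside $U$, while $r'(x)-r(x)$ is bounded in terms of $g'-g$ on the unit ball around $x$. If $g'$ is close enough to $g$, its curvature is thus greater than $G(r')$ on $\overline U$. Elsewhere it is at least $G(r')$ by (\ref{room}).
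\end{proof}

\begin{remark}\label{C2}
If $T(m)=\pi/2$, Step 2 can still be applied to the metric of $\wt M$ itself, with $\theta_1=\pi/2$. It yields a two-ended surface of class $C^2$ with curvature $G(r)$. For the Euclidean plane this is a flat cylinder.
\end{remark}

\section{Proof of Main Theorem}

\begin{proof}[Proof of {\rm (MT--3)}]
The second assertion follows from Proposition \ref{ends}. For the first, let $T>\pi/2$ everywhere. If $p$ is a pole, then $M$ is diffeomorphic to $\R^n$. Otherwise, suppose that two rays from $p$ tend to different components of $\{r>R\}$. Their Busemann functions $h,h'$ then satisfy $\min\{h,h'\}\le2R-r$ on $\{r>R\}$. By Proposition \ref{rigid} (1) and Lemma \ref{mono} (2), there is a divergent curve along which $\theta_h,\theta_{h'}<\pi/2$. Along it $h,h'\ge r-e(r,\pi/2)\ge0$ by Lemma \ref{model} (2), a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm (MT--4)}]
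We claim that there are $\vartheta<\pi$ and $R$ such that $\theta_h\le\vartheta$ on $\{r>R\}$ for all $h\in\cH$. If not, there are $h_j\in\cH$ and a divergent sequence $y_j$ with $\theta_{h_j}(y_j)\ge\pi-1/j$. We may assume that $h_j\to h$ and $y_j\to h'$. By Proposition \ref{rigid} (2), some point $x$ has $\theta_h(x),\theta_{h'}(x)<\pi/2=\theta_0$. Proposition \ref{add}, with $\theta_h(x)+\theta_{h'}(x)<\vartheta<\pi$, gives a contradiction.

By the claim and Lemma \ref{good} (3), all points outside some ball are good for every $h\in\cH$. This proves (B--2). Outside the ball we have $h\ge r-e(r,\vartheta)$, and inside it $h\ge-r$. So the linear bound, and with it (B--1), follows from Lemma \ref{model} (4).
\end{proof}

We now treat manifolds with a pole, and then the model itself. If $p$ is a pole and $v,w\in T_pM$ are orthonormal, then the map
\begin{equation}\label{iota}
\iota:\wt M\to M,\qquad\iota(t,\theta):=\exp_p\bigl(t(\cos\theta\,v+\sin\theta\,w)\bigr)
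\end{equation}
is $1$-Lipschitz by the Rauch comparison theorem.

\begin{lemma}\label{pole}
If {\rm (\ref{crit})} holds and $p$ is a pole, then $M$ satisfies {\rm (B--1)} and {\rm (B--2)}.
\end{lemma}

\begin{proof}
Let $T>\pi$ on $[R,\infty)$, and let $b>R+e(R,\pi)$. Let $h\in\cH$, and let $v$ be the initial vector of an $h$-ray from $p$. Each point with $r=b$ is of the form $\iota(b,\phi)$ for some $w$ and some $\phi\in[0,\pi]$. The curve $\iota(b,\cdot)$ has speed at most $f(b)$ and starts at a point where $\theta_h=0$. By Lemma \ref{good} (3) and (\ref{d1}), we get $\theta_h(\iota(b,\phi))\le\phi\le\pi$.

So all points with $r=b$ are good, which gives (B--2). Moreover $h\ge b-e(b,\pi)$ there. This tends to infinity with $b$, by (\ref{crit}) and Lemma \ref{model} (1).
\end{proof}

\begin{lemma}\label{necessary}
If $T(t)\le\pi$ for all large $t$, then $\wt M$ does not satisfy {\rm (B--1)}. If $\wt M$ satisfies {\rm (B--1)} and {\rm (B--2)}, then {\rm (\ref{crit})} holds.
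\end{lemma}

\begin{proof}
Let $h$ be the Busemann function of the meridian $\theta=0$, and let $q_b=(b,\pi)$. Call a geodesic from $q_b$ \emph{outward} if $t'(0)>0$. We make two observations.

(a) \emph{If every $h$-ray from $q_b$ is outward, then $T(b)>\pi$.} Indeed, the segments $\sigma_j$ from $q_b$ to $(j,0)$ are outward for large $j$, so their Clairaut constants $\nu_j$ are less than $f(b)$. If $T(b)\le\pi$, then $f\ge f(b)$ on $[b,\infty)$. So $t$ increases along $\sigma_j$, and $\theta$ changes by at most $\Theta(b,\nu_j)<\pi$. This is absurd.

(b) \emph{If for each large $b$ some $h$-ray from $q_b$ is not outward, then {\rm (B--1)} fails.} Indeed, the support function of $h$ gives $h(q_{b-\ve})\ge h(q_b)-o(\ve)$ as $\ve\downarrow0$. So $h(q_b)$ is eventually non-increasing in $b$.

The first assertion follows from (a) and (b). Now assume (B--1) and (B--2). The set of $h$-rays from $q_b$ is symmetric under $\theta\mapsto-\theta$, and $q_b$ is not critical for large $b$. Hence $t'(0)$ is positive for all of these rays or negative for all of them. Both alternatives are open conditions on $b$, so the same one holds for all large $b$. By (b) the rays are outward, and by (a) we have $T(b)>\pi$.

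An outward ray stays in $\{t\ge b\}$, because a geodesic never crosses a parallel to which it is tangent. So, if $\theta_h(q_b)<\pi$, then $q_b$ is good, and Lemma \ref{segments} gives $A(\sigma_j)<\pi$ for large $j$. But $A(\sigma_j)\ge\int|\theta'|\,ds\ge\pi$. Therefore $\theta_h(q_b)\ge\pi$, that is, $b-e(b,\pi)\ge h(q_b)$. The right side tends to infinity, and Lemma \ref{model} (1) gives (\ref{crit}).
\end{proof}

\begin{proof}[Proof of {\rm (MT--2)}]
The equivalence follows from Lemma \ref{necessary} and from Lemma \ref{pole} applied to $\wt M$. If $T_\infty>\pi$, then (\ref{crit}) follows from Lemma \ref{model} (1) and (4).
\end{proof}

\begin{proof}[Proof of {\rm (MT--1)}]
The conditions are necessary, since $\wt M$ is not less curved than itself and (B--1) fails on every manifold with more than one end. Conversely, they imply (\ref{crit}) by (MT--2), and $T\ge\pi/2$ everywhere by (MT--3). Apply Lemma \ref{pole} if $p$ is a pole, and (MT--4) if it is not.
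\end{proof}

\section{Proof of Corollary}

\begin{proof}[Proof of {\rm (C--1)}]
By (\ref{total}), $T_\infty>\pi$ if $c(\wt M)>\pi$, and $T_\infty=\pi$ if $c(\wt M)=\pi$. The assertions now follow from the Main Theorem.
\end{proof}

\begin{proof}[Proof of {\rm (C--2)}]
Necessity is clear. Conversely, the conditions give $T\ge\pi/2$ by (MT--3), and $T_\infty\ge\pi$ by (\ref{total}) and Lemma \ref{necessary}. If $p$ is not a pole, apply (MT--4). If it is, let $h\in\cH$, and take for $v$ in (\ref{iota}) the initial vector of an $h$-ray from $p$. Then $h\circ\iota$ is bounded below by the Busemann function of the meridian $\theta=0$ of $\wt M$, for every $w$. So $h$ is an exhaustion.
\end{proof}

\begin{proof}[Proof of {\rm (C--3)}]
Let $\inf T>0$, so that $\theta_0>0$. By compactness, every sufficiently long segment from $p$ makes an angle less than $\theta_0$ with some ray from $p$. By Lemma \ref{mono} (1), its endpoint is good for the Busemann function of that ray. Hence it is not a critical point of $r$. By the isotopy lemma \cite{G}, $M$ is homeomorphic to the interior of a compact manifold with boundary.

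Let $\inf T=0$. By Lemma \ref{model} (1) and (3), $T$ has a positive lower bound on each bounded interval. So there is a divergent sequence with $\sum_kT(m_k)<\pi/2$, and Proposition \ref{ends} gives a surface with infinitely many ends.
\end{proof}

\begin{proof}[Proof of {\rm (C--4)}]
Let $y_j$ be a divergent sequence. After passing to a subsequence, $y_j\to h'$. For some $i$ and $h=F_{\gamma_i}-F_{\gamma_i}(p)$, an $h'$-ray and an $h$-ray from $p$ make an angle at most $\delta$. On a short segment bisecting this angle, $\theta_h,\theta_{h'}\le\delta/2<\theta_0$ by Lemma \ref{mono} (1). Take $\vartheta\in(\delta,T_\infty)$. Proposition \ref{add} gives $\theta_h(y_j)<\vartheta$ for large $j$, so $h(y_j)\to\infty$ by Lemma \ref{model} (4). Hence $\max_iF_{\gamma_i}$ is not bounded above on any divergent sequence.
\end{proof}

\end{document}
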